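\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Id}{{\rm Id}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]

\begin{document}

\title{Agrachev's diffusion along the Reeb field is ill-posed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In the last problem of his list \cite{Ag-14}, Agrachev proposes an analogue of the Ricci flow
for sub-Riemannian metrics on a closed contact 3-manifold $(M,D)$. A metric, viewed as a
positive section $h$ of $S^2D$, determines a Reeb vector field $e=e(h)$. One tries to make $h$
invariant under $e$ by diffusing it along $e$. The proposal comes in two forms:
\begin{enumerate}
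\item The ``heat equation along the Reeb field''
\begin{equation}\label{equ:flow}
\pa_t h={\cal L}_{e(h)}{\cal L}_{e(h)}h ,
\end{equation}
where ${\cal L}$ is the Lie derivative.
\item The iterated averaging
\begin{equation}\label{equ:iter}
h_{n+1}=\frac{1}{2\eps_n}\int_{-\eps_n}^{\eps_n}(\phi_n^s)^\star h_n\,ds ,
\end{equation}
where $\phi_n^s$ is the flow of $e(h_n)$ and $\eps_n$ is a smooth positive function on $M$.
\end{enumerate}
We show that Equation (\ref{equ:flow}) does not define a flow on any closed contact
3-manifold, and that the iteration (\ref{equ:iter}) can fail arbitrarily close to the round sphere.

Our first result says that a generic metric cannot be evolved at all, even locally and even if
a prescribed number of derivatives is lost. A {\it solution of class $k$} on $[0,T]\times U$
is a family of metrics $h(t)$ on $U$, bounded in $C^k(U)$ and $C^1$ in $t$, which satisfies
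(\ref{equ:flow}).

\begin{theo}\label{theo:generic}
Let $(M,D)$ be a closed contact 3-manifold, and let $m\geq 0$ and $k\geq 4m+25$ be integers.
There is a residual subset ${\cal R}$ of the space of $C^{k+m}$ metrics on $D$ with the
following property: if $h_0\in{\cal R}$, $T>0$ and $U\subset M$ is open and non-empty, then
there is no solution of class $k$ on $[0,T]\times U$ with $h(0)=h_0$.
\end{theo}

For smooth data, existence and uniqueness cannot both hold.

\begin{theo}\label{theo:smooth}
Every closed contact 3-manifold carries smooth metrics $h_0$ for which one of the following holds:
\begin{itemize}
\item for every $T>0$, there is no smooth solution of (\ref{equ:flow}) on $[0,T]\times M$ with
$h(0)=h_0$;
\item for every small enough $T>0$, there are uncountably many.
\end{itemize}
On the standard contact sphere $S^3$, such metrics exist in every $C^\infty$ neighbourhood of
the standard metric.
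\end{theo}

The last result concerns discrete time.

\begin{theo}\label{theo:iter}
Every $C^\infty$ neighbourhood of the standard metric of $S^3$ contains a metric $h_0$ such
that, whatever the functions $\eps_n$, the sequence (\ref{equ:iter}) does not converge, even
pointwise, to a smooth metric invariant under its Reeb flow.
\end{theo}

Theorem \ref{theo:smooth} is proved in Section \ref{sec:toric}, Theorem \ref{theo:generic} in
Sections \ref{sec:summary} to \ref{sec:end}, and Theorem \ref{theo:iter} in Section
\ref{sec:iter}.

Two points are not settled here. We do not decide which alternative occurs in Theorem
\ref{theo:smooth}. Also, Agrachev mentions a variant of (\ref{equ:iter}) in which each average
is multiplied by a freely chosen function and degenerate limits are allowed; Theorem
\ref{theo:iter} does not cover it.

\section{Motivations}

The stationary solutions of (\ref{equ:flow}) are the metrics invariant under their Reeb flow,
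that is, the Sasakian ones. They exist only on Seifert manifolds. The programme of
\cite{Ag-14}, which is stated there as a direction of research rather than as a precise
conjecture, is to reach such a metric, or a singular version of it, by diffusion, and to use
it to classify contact structures. The equation is written there as
$\pa_th=c\{u_h,\{u_h,h\}\}$, where $u_h$ is the Hamiltonian lift of $e$. This is
(\ref{equ:flow}) after a rescaling of time. The first question about it is short time
existence and uniqueness. We know of no earlier result on this question.

If the contact form is kept fixed, the Reeb field does not move, and one obtains the gradient
flow of the torsion energy of Chern and Hamilton \cite{C-H-85}. That flow is a heat equation
on each Reeb orbit. In (\ref{equ:flow}) the contact form moves, and the Reeb field depends on
its first derivatives. We will see that this feedback produces a second diffusion, along $D$.
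It is forward in one direction of $D$ and backward in another.

The tools are classical. Testing an equation against oscillating solutions goes back to Lax
\cite{La-57} and Mizohata \cite{Mi-61}; see M\'etivier \cite{Me-05} for nonlinear versions.
Kichenassamy \cite{Ki-97} used backward smoothing as an obstruction to existence for the
Perona--Malik equation. The iteration in Lemma \ref{lemm:wall} is that of De Giorgi.

\section{The setup}\label{sec:setup}

We take $M$ connected. A metric $h$ defines an area element on $D$. Up to sign, there is one
1-form $\alpha$ with kernel $D$ such that $|d\alpha|$ restricts to this area element, and $e$ is
the Reeb field of $\alpha$. It is the only vector field which preserves $D$ and satisfies
$\alpha(e)=1$. The sign plays no role in (\ref{equ:flow}) or (\ref{equ:iter}). The
{\it torsion} of $h$ is the section $S={\cal L}_eh$ of $S^2D$.

In Darboux coordinates $q=(x,y,z)$, we have $D=\ker\alpha_0$ with $\alpha_0=dz-x\,dy$, and $D$ is
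spanned by
\[ f_1=\pa_x,\qquad f_2=\pa_y+x\pa_z,\qquad [f_1,f_2]=\pa_z . \]
We identify sections of $S^2D$ with symmetric matrices by means of this frame. Let $A$ be the
matrix of $h$ and let $\rho=\sqrt{\det A}$. Then $\alpha=\alpha_0/\rho$ and
\begin{equation}\label{equ:reeb}
e=e_\rho:=\rho\,\pa_z+(f_2\rho)f_1-(f_1\rho)f_2 .
\end{equation}
Indeed $\alpha(e_\rho)=1$, and $[e_\rho,f_j]=\sum_iN_{ij}f_i$ with
\[ N=N(\rho):=\begin{pmatrix}-f_1f_2\rho&-f_2f_2\rho\\ f_1f_1\rho& f_2f_1\rho\end{pmatrix}. \]
The Lie derivative of a section $B$ of $S^2D$ is therefore
\begin{equation}\label{equ:lie}
{\cal L}_eB=eB+NB+BN^\top ,
\end{equation}
where $eB$ denotes the derivative of the entries of $B$.

The Reeb flow $\phi^s$ preserves $d\alpha$, so the determinant of $(\phi^s)^\star h$ does not
depend on $s$. Differentiating its logarithm once and twice at $s=0$ gives
\begin{equation}\label{equ:traces}
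\tr(A^{-1}S)=0,\qquad \tr(A^{-1}{\cal L}_eS)=|S|^2:=\tr(A^{-1}SA^{-1}S).
\end{equation}
Hence, if $h$ solves (\ref{equ:flow}), the pair $u=(\rho,A)$ solves
\begin{equation}\label{equ:system}
\pa_t\rho=\tfrac12\rho\,|S|^2,\qquad \pa_tA=eS+NS+SN^\top ,
\end{equation}
where $S=eA+NA+AN^\top$, $e=e_\rho$ and $N=N(\rho)$. The right-hand sides make sense for any
positive function $\rho$ and any positive matrix $A$. When we linearize (\ref{equ:system}), we
treat $\rho$ and $A$ as independent unknowns.

\section{The toric case}\label{sec:toric}

A {\it shell} is an open set $V\subset M$ with coordinates $x\in(x_-,x_+)$ and
$(y,z)\in\T^2=(\R/2\pi\Z)^2$ in which $D=\ker\alpha_0$. The formulas of Section \ref{sec:setup}
hold on $V$, and $\T^2$ acts on $V$ by translations which preserve $D$.

Every contact 3-manifold contains a shell. Indeed, a transverse knot has a neighbourhood in
which $D=\ker(dz+r^2d\theta)$ (\cite{Ge-08}, Section 2.5), and we can put $x=r^2$, $y=-\theta$.

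We fix a shell $V$ and a smooth metric $h_\star$ on $M$ which, on $V$, is $\T^2$-invariant and
has a constant function $\rho=\rho_\star$. In general, we shrink $V$ and extend the metric
$A=\Id$ to $M$. On $S^3\subset{\mathbb C}^2$, we put $x=|z_1|^2$, $y=\arg z_2-\arg z_1$,
$z=\arg z_2$, and we take for $h_\star$ the standard metric.

\subsection{Invariant solutions}

Suppose that $A=\left(\begin{smallmatrix}a&b\\ b&c\end{smallmatrix}\right)$ does not depend on
$y$ and $z$. Then $e=\rho\pa_z-\rho_xf_2$ annihilates functions of $x$, and the only non-zero
entry of $N$ is $N_{21}=\rho_{xx}$. By (\ref{equ:lie}),
\begin{equation}\label{equ:toricS}
S=\rho_{xx}\begin{pmatrix}0&a\\ a&2b\end{pmatrix},\qquad
{\cal L}_eS=\rho_{xx}^2\begin{pmatrix}0&0\\ 0&2a\end{pmatrix}.
\end{equation}
For a $\T^2$-invariant solution, $a$ and $b$ are thus independent of $t$. Since
$\rho^2=ac-b^2$, we get
\begin{equation}\label{equ:scalar}
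\pa_t\rho=\frac{a(x)^2\rho_{xx}^2}{\rho}.
\end{equation}
This equation is forward parabolic where $\rho$ is strictly convex, and backward parabolic
where $\rho$ is strictly concave.

Fix a compact interval $I\subset(x_-,x_+)$ with non-empty interior and put $C=I\times\T^2$.
Let ${\cal F}$ be the Fr\'echet space of smooth functions of $x$ supported in $I$, and let
${\cal G}\subset{\cal F}$ be the open set $\{\sup|g|<\rho_\star\}$. For $g\in{\cal G}$, let $h_g$ be
the metric obtained from $h_\star$ by changing the entry $c$ on $C$ so that $\rho=\rho_\star+g$.

\begin{prop}\label{prop:toric}
For $g$ in a residual subset of ${\cal G}$, there is no $T>0$ for which (\ref{equ:flow}) has a
smooth $\T^2$-invariant solution on $[0,T]\times C$ starting at $h_g$.
\end{prop}

{\it Proof.--} Suppose that $g\neq0$ and that such a solution exists. As $g$ has compact
support, $g''$ is negative somewhere. So there are an interval $I_1\subset I$ with rational
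endpoints and an integer $n$ such that, on $[0,1/n]\times I_1$,
\[ \rho\geq1/n,\qquad \rho_{xx}\leq-1/n,\qquad \|\rho\|_{C^4}\leq n . \]
Let $I_2$ be the middle third of $I_1$. By Lemma \ref{lemm:schauder}, there are constants
$C_j(n,I_1)$, independent of $g$, such that
\begin{equation}\label{equ:bounds}
\|g\|_{C^j(I_2)}\leq C_j(n,I_1)\qquad\mbox{for all } j .
\end{equation}
The set of $g$ satisfying (\ref{equ:bounds}) is closed. It has empty interior, because an open
subset of ${\cal F}$ contains a ball for some $C^j$ norm, and the $C^{j+1}(I_2)$ norm is
unbounded on such a ball. There are countably many pairs $(n,I_1)$, which proves the claim.
\hfill$\square$

\subsection{Walls}

A solution with invariant data need not be invariant, and the action of $\T^2$ need not extend
to $M$. The next lemma deals with the second difficulty. It shows that a slab without torsion
separates its two sides for some time.

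\begin{lemm}\label{lemm:wall}
Put $K_r=[x_0-r,x_0+r]\times\T^2$ and assume $K_{r_0}\subset V$. Let $h$ be any smooth solution
of (\ref{equ:flow}) on $[0,T]\times M$ with $h(0)=h_\star$ on $K_{r_0}$. Then there is $T'>0$
such that $h(t)=h_\star$ on $K_{r_0/2}$ for $0\leq t\leq T'$.
\end{lemm}

{\it Proof.--} Let $p=\tr(S^2)$. For $T'\leq T$ and $r_0/2\leq r\leq r_0$, let $\mu(r)$ be the
maximum of $\sqrt p$ on $[0,T']\times K_r$. Below, the constants depend on $h$ but not on $T'$
or $r$. By (\ref{equ:toricS}), $S(0)=0$ on $K_{r_0}$. Thus $\mu(r_0)\leq CT'$, and we may assume
$\mu(r_0)\leq1$.

Fix $r$ and write $\mu=\mu(r)$. The interpolation inequality
$\|S\|_{C^2}\leq C\|S\|_{C^0}^{3/4}\|S\|_{C^8}^{1/4}$ on $K_r$ gives, for $t\leq T'$,
\begin{equation}\label{equ:interp}
\|p\|_{C^2(K_r)}+\|\pa_t\rho\|_{C^2(K_r)}\leq C\mu^{3/2},
\end{equation}
since $p$ and $\pa_t\rho$ are quadratic in $S$. The function $e(x)=f_2\rho$ vanishes on $K_r$ at
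$t=0$. Integrating (\ref{equ:interp}) in time, we get
\begin{equation}\label{equ:ex}
\|e(x)\|_{C^1(K_r)}\leq C\mu^{3/2}.
\end{equation}

Differentiating $S={\cal L}_{e_\rho}h$ in time yields
\[ \pa_tS={\cal L}_e{\cal L}_eS+{\cal L}_{e_{\pa_t\rho}}h . \]
The last term is linear in the 2-jet of $\pa_t\rho$, so it is $O(\mu^{3/2})$ on $K_r$. Let
$\|\cdot\|$ be the Euclidean norm on matrices. By (\ref{equ:lie}),
\[ 2\,\tr(S\,{\cal L}_e{\cal L}_eS)=e^2p-2\|eS\|^2+O\big(\|S\|\,\|eS\|+\|S\|^2\big)\leq e^2p+Cp . \]
Hence $\pa_tp\leq e^2p+Cp+C\mu^{5/2}$ on $K_r$.

Let $0<\delta\leq r-r_0/2$. Choose a cut-off function $\zeta(x)$ with values in $[0,1]$, supported
in the interior of $K_r$ and equal to $1$ on $K_{r-\delta}$, with $|\zeta'|\leq C/\delta$ and
$|\zeta''|\leq C/\delta^2$. By (\ref{equ:ex}), both $e\zeta$ and $e^2\zeta$ are
$O(\delta^{-2}\mu^{3/2})$. With (\ref{equ:interp}), this gives
\[ \pa_t(\zeta p)\leq e^2(\zeta p)+C\zeta p+C\delta^{-2}\mu^{5/2}. \]
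At a spatial maximum of $\zeta p$ we have $e^2(\zeta p)\leq0$, and $\zeta p$ vanishes at $t=0$.
The maximum principle gives $\zeta p\leq C\delta^{-2}\mu^{5/2}$, and so
\[ \mu(r-\delta)\leq C\delta^{-1}\mu(r)^{5/4}. \]

Put $\mu_j=\mu\big(r_0(1+2^{-j})/2\big)$. Then $\mu_{j+1}\leq C_12^j\mu_j^{5/4}$. Choose $T'$ so
small that $C_1\mu_0^{1/4}\leq1/16$. By induction, $\mu_j\leq16^{-j}\mu_0$. Therefore $S=0$ on
$[0,T']\times K_{r_0/2}$, and $\pa_th={\cal L}_eS$ vanishes there.
\hfill$\square$

\subsection{Proof of Theorem \ref{theo:smooth}}

Take $h_0=h_g$, with $g$ in the residual set of Proposition \ref{prop:toric}. Such metrics
accumulate at $h_\star$ in the $C^\infty$ topology. Suppose that a smooth solution $h$ starting at
$h_0$ exists. We apply Lemma \ref{lemm:wall} to two slabs in $V$, one on each side of $C$. We get
$T'>0$ and a compact set $C'=I'\times\T^2$, with $C\subset C'\subset V$, such that $h(t)=h_\star$ on
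a fixed neighbourhood of $\pa C'$ for $t\leq T'$.

For $\gamma\in\T^2$, let $h^\gamma$ be equal to $\gamma^\star h$ on $C'$ and to $h$ elsewhere.
The two definitions agree near $\pa C'$, so $h^\gamma$ is a smooth solution on
$[0,T']\times M$. It starts at $h_0$. Let $0<T\leq T'$. The $\gamma$ such that $h^\gamma=h$ on
$[0,T]\times M$ form a closed subgroup of $\T^2$, which is proper by Proposition
\ref{prop:toric}. This subgroup has uncountably many cosets, and distinct cosets give distinct
solutions.
\hfill$\square$

\section{Summary of the proof of Theorem \ref{theo:generic}}\label{sec:summary}

From now on, no symmetry is assumed. We put $K=k+m$. Let $\Omega$ be a closed ball in a Darboux
chart, with centre $q_0$. For an integer $n$, an {\it $n$-solution} is a solution $A$ on
$[0,1/n]\times\Omega$ which is continuous in $t$ with values in $C^{k-1}(\Omega)$, and such that
\[ \|A(t)\|_{C^{k-1}(\Omega)}\leq n,\qquad A\geq \Id/n . \]
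The theorem will follow by Baire's argument from the next statement.

\begin{prop}\label{prop:main}
Let $h_0$ be a $C^K$ metric whose torsion does not vanish at $q_0$. There are smooth functions
$g_\lambda$, supported in $\Omega$ and tending to $0$ in $C^K$ as $\lambda\to+\infty$, with the
following property. For every $n$ and all large enough $\lambda$, the metrics $h_0$ and
$(1+g_\lambda)h_0$ are not both initial values of $n$-solutions.
\end{prop}

The proof has three steps.
\begin{enumerate}
\item We find a covector $\xi$ in whose direction the linearized equation is a backward heat
equation. The function $g_\lambda$ oscillates with frequency $\lambda\xi$.
\item We show, by Taylor's formula in time, that the difference $w$ of two $n$-solutions is
roughly of size $\lambda^{-k}$ for times of order $\lambda^{-2}$.
\item We test the equation for $w$ against an approximate solution of the transposed equation
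which decays on this time scale. This bounds $w(0)$ by roughly $\lambda^{-5k/4}$, which is less
than its actual size.
\end{enumerate}

\section{The symbol}

We give the weight $|\beta|-1$ to the variable $\pa_q^\beta\rho$, and the weight $|\beta|$ to the
variable $\pa_q^\beta A$. The coefficients of $e$ involve weights $\leq0$, and $N$ and $S$ involve
weights $\leq1$. In (\ref{equ:system}), $\pa_t\rho$ thus involves weights $\leq1$ and $\pa_tA$
involves weights $\leq2$. A time derivative therefore raises weights by at most $2$. By
induction we get:

\begin{lemm}\label{lemm:weights}
Let $u=(\rho,A)$ come from an $n$-solution, and let $2j+|\beta|\leq k-2$. Then
$\pa_t^j\pa_q^\beta u$ exists and is a universal smooth function of $q$ and of the variables of
weight $\leq2j+|\beta|$. These variables are spatial derivatives of $u$ of order at most
$2j+|\beta|+1$. In particular, $\pa_t^j\pa_q^\beta u$ is continuous and bounded in terms of $n$.
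\end{lemm}

The linearization of (\ref{equ:system}) acts on variations $(r,B)$ of $(\rho,A)$ through a
matrix of differential operators
\begin{equation}\label{equ:orders}
\begin{pmatrix}P_{11}&P_{12}\\ P_{21}&P_{22}\end{pmatrix}
\quad\mbox{of orders at most}\quad
\begin{pmatrix}2&1\\ 3&2\end{pmatrix}.
\end{equation}
Its {\it principal symbol} at a covector $\xi$ is obtained by keeping the terms of exactly these
orders and replacing $\pa_q$ by $i\xi$.

\begin{lemm}\label{lemm:symbol}
If the torsion of $h_0$ does not vanish at $q_0$, there is a covector $\xi\neq0$ at $q_0$ such
that the principal symbol of the linearization at $h_0$, at both $\xi$ and $-\xi$, is
\[ Q_0=\begin{pmatrix}\sigma&0\\ 0&0\end{pmatrix},\qquad \sigma>0 . \]
\end{lemm}

{\it Proof.--} Up to terms of lower weight, the variation of $S$ is
\[ \delta S=eB+N(r)A+AN(r)^\top , \]
and the linearized system is
\[ \pa_tr=\rho\,\tr(A^{-1}SA^{-1}\delta S),\qquad \pa_tB=e(\delta S). \]
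We only consider covectors with $\xi(e)=0$. They are parametrized by
$\eta=(\xi(f_1),\xi(f_2))^\top\in\R^2$. For them, the entries $12$, $21$ and $22$ of the symbol
vanish. The symbol of $r\mapsto N(r)$ is
\[ \begin{pmatrix}\eta_1\eta_2&\eta_2^2\\ -\eta_1^2&-\eta_1\eta_2\end{pmatrix}=E\eta\,\eta^\top,
\qquad E=\begin{pmatrix}0&1\\ -1&0\end{pmatrix}. \]
The entry $11$ is therefore
\[ \sigma(\eta)=2\rho\,\tr(SA^{-1}E\eta\,\eta^\top)=2\rho\,\eta^\top SA^{-1}E\,\eta . \]
The matrix $SA^{-1}$ is non-zero and similar to a symmetric matrix. By (\ref{equ:traces}) it has
trace zero. Its determinant is thus negative. The vanishing of the trace also means that
$SA^{-1}E$ is symmetric. So $\sigma$ is a quadratic form of negative determinant, and we can
choose $\eta$ with $\sigma(\eta)>0$.
\hfill$\square$

\section{The difference of two solutions}

We write $q$ for $q-q_0$ and put $\eps=\lambda^{-1/2}$. We fix a real function
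$\psi\in C_c^\infty(\R^3\setminus\{0\})$, not identically zero, and define
\[ g_\lambda(q)=\lambda^{-K-1}\psi(q/\eps)\cos(\lambda\,\xi\cdot q). \]
Then $\|g_\lambda\|_{C^j}=O(\lambda^{j-K-1})$ for every $j$. In particular $g_\lambda\to0$ in $C^K$.

Suppose that $h_0$ and $(1+g_\lambda)h_0$ are the initial values of $n$-solutions. Let $u$ and
$u'$ be the corresponding solutions of (\ref{equ:system}), and let $w=u'-u=(r,B)$. We have
$w(0)=g_\lambda u(0)$. In what follows, the constants do not depend on $\lambda$, $u$ or $u'$.
We put
\[ J=\Big\lfloor\frac{k-2}{2}\Big\rfloor,\qquad \ell=\Big\lfloor\frac{k-7}{2}\Big\rfloor . \]

\begin{lemm}\label{lemm:small}
On $[0,1/n]\times\Omega$, we have $|w|\leq C\lambda^{-2J}(1+\lambda^2t)^J$.
\end{lemm}

{\it Proof.--} By Lemma \ref{lemm:weights}, $\pa_t^Jw$ is bounded, and for $j<J$
\[ |\pa_t^jw(0)|\leq C\|w(0)\|_{C^{2j+1}}\leq C\lambda^{2j-K}. \]
Taylor's formula gives $|w|\leq C\sum_{j<J}(\lambda^2t)^j\lambda^{-K}+C(\lambda^2t)^J\lambda^{-2J}$,
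and $K\geq2J$.
\hfill$\square$

\medskip
Subtracting the equations for $u$ and $u'$, we get an exact linear equation $\pa_tw=Pw$. Here
$P$ is the average over $s\in[0,1]$ of the linearizations of (\ref{equ:system}) at $u+sw$. It has
the form (\ref{equ:orders}). Since $w(0)$ vanishes near $q_0$, the principal symbol of $P$ at
$t=0$, $q=q_0$ and $\pm\xi$ is exactly $Q_0$.

To balance the orders, we set $\tilde w=(r,\lambda^{-1}B)$. Then
\[ \pa_t\tilde w=P_\lambda\tilde w,\qquad
P_\lambda=\begin{pmatrix}P_{11}&\lambda P_{12}\\ \lambda^{-1}P_{21}&P_{22}\end{pmatrix}. \]
The transpose of $P_\lambda$ for the bilinear pairing
$\langle\tilde w,v\rangle=\int\tilde w\cdot v\,dq$ is a finite sum
\begin{equation}\label{equ:transpose}
P_\lambda^\top=\sum_{|j|\leq1,\ j+|\beta|\leq2}c_{j\beta}(t,q)\,\lambda^j\pa_q^\beta .
\end{equation}
The coefficients of $P$ involve variables of weight $\leq2$ in $u$ and $u'$, and transposition
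differentiates them at most three times. So the $c_{j\beta}$ involve weights $\leq5$. As
$5+2\ell\leq k-2$, they are bounded in $C^\ell([0,1/n]\times\Omega)$. Moreover,
\begin{equation}\label{equ:Q0}
\sum_{j+|\beta|=2}c_{j\beta}(0,0)(i\xi)^\beta=Q_0 ,
\end{equation}
because the left-hand side is the transpose of the principal symbol of $P$ at $-\xi$.

\section{A decaying wave packet}

We use the variables $\tau=\lambda^2t$ and $Y=q/\eps$.

\begin{lemm}\label{lemm:packet}
There is a smooth function $v=\exp(i\lambda\,\xi\cdot q)\,W(\tau,Y)$, supported in
$\{Y\in{\rm supp}\,\psi\}$, such that on $[0,1/n]\times\Omega$:
\begin{enumerate}
\item $W(0,Y)=(\psi(Y),0)+O(\eps)$;
\item $|v|\leq C\exp(-\sigma\tau/2)$;
\item $|(\pa_t+P_\lambda^\top)v|\leq C\lambda^2\eps^\ell\exp(-\sigma\tau/2)$.
\end{enumerate}
\end{lemm}

{\it Proof.--} On functions of this form, $\pa_q$ acts as $\lambda(i\xi+\eps\pa_Y)$. By
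(\ref{equ:transpose}), $(\pa_t+P_\lambda^\top)v$ is the product of
$\lambda^2\exp(i\lambda\,\xi\cdot q)$ and
\[ \pa_\tau W+\sum\eps^{2(2-j-|\beta|)}c_{j\beta}(\eps^4\tau,\eps Y)\,(i\xi+\eps\pa_Y)^\beta W . \]
We expand the $c_{j\beta}$ by Taylor's formula at $(0,0)$. By (\ref{equ:Q0}), this expression is
\[ \Big(\pa_\tau+Q_0+\sum_{\nu=1}^{\ell-1}\eps^\nu Q_\nu+\eps^\ell R\Big)W . \]
The $Q_\nu$ and $R$ are differential operators in $Y$ of order at most $3$. The coefficients of
the $Q_\nu$ are polynomials in $(\tau,Y)$ of degree less than $\ell$, with bounded coefficients.
Those of $R$ are $O((1+\tau)^\ell)$ for $Y\in{\rm supp}\,\psi$.

Let ${\cal W}$ be the space of finite linear combinations, with vector coefficients, of the
functions $\exp(-\sigma\tau)\,\tau^aY^\beta\pa^\gamma\psi(Y)$. It is stable under the $Q_\nu$. The
operator $\pa_\tau+Q_0$ has a linear right inverse on ${\cal W}$. Indeed, on the polynomial factor
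in $\tau$, it acts as $\pa_\tau$ in the first component and as $\pa_\tau-\sigma$ in the others, and
both operators are onto on polynomials. Using this right inverse, we define
\[ W_0=(\exp(-\sigma\tau)\psi,0),\qquad
(\pa_\tau+Q_0)W_j=-\sum_{\nu=1}^jQ_\nu W_{j-\nu}\quad(1\leq j<\ell). \]
Each $W_j$ stays in a bounded subset of a fixed finite dimensional subspace of ${\cal W}$. Since
$(\pa_\tau+Q_0)W_0=0$, the sum $W=\sum_{j<\ell}\eps^jW_j$ has the three required properties.
\hfill$\square$

\section{End of the proof of Theorem \ref{theo:generic}}\label{sec:end}

{\it Proof of Proposition \ref{prop:main}.--} For large $\lambda$, the function $v(t)$ is
supported in the interior of $\Omega$. Hence
\[ \langle\tilde w(0),v(0)\rangle=\langle\tilde w(1/n),v(1/n)\rangle
-\int_0^{1/n}\langle\tilde w,(\pa_t+P_\lambda^\top)v\rangle\,dt . \]
The first term on the right is exponentially small in $\lambda$. The support of $v(t)$ has volume
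$O(\eps^3)$. By Lemmas \ref{lemm:small} and \ref{lemm:packet}, the second term is at most
\[ C\eps^{3+\ell}\lambda^{-2J}\int_0^\infty(1+\tau)^J\exp(-\sigma\tau/2)\,d\tau
=O\big(\eps^3\lambda^{-2J-\ell/2}\big). \]
On the other hand, $\tilde w(0)=g_\lambda\,(\rho_0,\lambda^{-1}A_0)$, where $(\rho_0,A_0)=u(0)$.
The first property of $v$ and the Riemann--Lebesgue lemma give
\[ \langle\tilde w(0),v(0)\rangle
=\eps^3\lambda^{-K-1}\Big(\tfrac12\rho_0(q_0)\int\psi^2\,dY+o(1)\Big). \]
These two estimates are incompatible for large $\lambda$, because $k\geq4m+25$ implies
\[ 2J+\frac\ell2\geq k-3+\frac{k-8}{4}>k+m+1=K+1 . \]
\hfill$\square$

\medskip
{\it Proof of Theorem \ref{theo:generic}.--} Let ${\cal E}(\Omega,n)$ be the set of $C^K$ metrics
whose restriction to $\Omega$ is the initial value of a solution on $[0,1/n]\times\Omega$ with
$\|A(t)\|_{C^k}\leq n$ and $A\geq\Id/n$. By the equation, such solutions are uniformly Lipschitz
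in $t$ with values in $C^0$. By interpolation, they are equicontinuous with values in $C^{k-1}$.
The Arzel\`a--Ascoli theorem then shows that every metric in the closure of ${\cal E}(\Omega,n)$ is
the initial value of an $n$-solution.

Metrics with $S(q_0)\neq0$ are dense. Indeed, if we multiply a metric by a function equal to
$1+\delta(x-x(q_0))^2$ near $q_0$, then $e$, $A$ and $eA$ are unchanged at $q_0$, while $N_{21}$
increases by $2\delta\rho$. So $S_{21}(q_0)$ increases by $2\delta\rho A_{11}$.

By Proposition \ref{prop:main}, no metric with $S(q_0)\neq0$ is interior to the closure of
${\cal E}(\Omega,n)$. This set is therefore nowhere dense. We let $\Omega$ run through a countable
family of balls such that every non-empty open subset of $M$ contains one of them. The
complement of the union of all the ${\cal E}(\Omega,n)$ is the required set ${\cal R}$.
\hfill$\square$

\medskip
We add two comments. First, smooth metrics are dense in the space of $C^K$ metrics. So every
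$C^K$ neighbourhood of every metric contains smooth metrics outside ${\cal E}(\Omega,n)$. Even for
smooth data, there is thus no local existence theorem with estimates that lose a fixed number of
derivatives, such as the Nash--Moser method would provide.

Second, one might try to repair (\ref{equ:flow}) by adding a scaling term $\kappa(|S|^2)h$, with
$\kappa$ smooth. This does not change the weights, and it multiplies the quadratic form $\sigma$ by
$1+2\kappa'(|S|^2)$. Since $\sigma$ takes both signs, Proposition \ref{prop:main} still holds
whenever this factor is non-zero at $q_0$. The factor vanishes identically only for
$\kappa(s)=-s/2+{\rm const}$. In that case the contact form is fixed up to a constant factor, and
we are back in the setting of \cite{C-H-85}.

\section{The iterated averages}\label{sec:iter}

We prove Theorem \ref{theo:iter}, using the notation of Section \ref{sec:toric}. Take $h_0=h_g$,
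where $g\in{\cal G}$ is non-negative, non-zero and as small as we wish. Let $\rho_n$ be the function
$\rho$ of $h_n$ on $V$.

On $V\setminus C$, the Reeb field of $h_0=h_\star$ is $\rho_\star\pa_z$. Its flow preserves both
$V\setminus C$ and $h_\star$. By induction, $h_n=h_\star$ on $V\setminus C$ for all $n$. At any point of
$V$, the matrices averaged in (\ref{equ:iter}) all have determinant $\rho_n^2$. The function
$\sqrt{\det}$ is concave on positive $2\times2$ matrices, so $\rho_{n+1}\geq\rho_n$.

Suppose that $h_n$ converges pointwise to a smooth metric $h$ which is invariant under its Reeb
field $e$. Then $h=h_\star$ on $V\setminus C$, and $\rho\geq\rho_\star+g$ on $V$. Let
$C'=I'\times\T^2\subset V$ be a compact slab containing $C$ in its interior, oriented by
$\alpha_0\wedge d\alpha_0$. Put $\alpha=\alpha_0/\rho$ and $\alpha_\star=\alpha_0/\rho_\star$. Since
$\alpha\wedge d\alpha=\rho^{-2}\alpha_0\wedge d\alpha_0$, we have
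\begin{equation}\label{equ:volume}
\int_{C'}\alpha\wedge d\alpha<\int_{C'}\alpha_\star\wedge d\alpha_\star .
\end{equation}

The field $e$ is a Killing field for the Riemannian metric which extends the metric of $D$ and
for which $e$ is a unit normal to $D$. Its flow at time $2\pi/\rho_\star$ is an isometry equal to the
identity on $V\setminus C$. It is therefore the identity of $M$. Thus $e$ generates a circle action,
and this action preserves $V$.

Let $\omega$ be the average of $dz/\rho_\star$ under this action. It is a closed invariant 1-form on
$V$, equal to $dz/\rho_\star$ outside $C$. By Cartan's formula $\omega(e)$ is constant, hence equal
to $1$. The 3-form $(\alpha-\omega)\wedge d\alpha$ has zero contraction with $e$, so it vanishes. By
Stokes' formula,
\[ \int_{C'}\alpha\wedge d\alpha=\int_{C'}\omega\wedge d\alpha
=-\int_{\pa C'}\frac{dz}{\rho_\star}\wedge\alpha_\star=\int_{C'}\alpha_\star\wedge d\alpha_\star . \]
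The last equality is the same computation applied to $h_\star$. This contradicts
(\ref{equ:volume}).
\hfill$\square$

\appendix
\section{Backward smoothing}

We write $H^s$ for the parabolic H\"older spaces, in which one derivative in $t$ counts as two
derivatives in $x$. We use the interior Schauder estimate (\cite{L-S-U-68}, Chapter IV, Section 10)
in the following form. Let $v$ be a smooth solution of $v_t=b\,v_{xx}+G$ on $\Pi=[0,T]\times I_1$,
with $b\geq b_0>0$. Let $\Pi'=[T',T]\times I'$, where $T'>0$ and $I'$ is a compact interval in the
interior of $I_1$. Then, for every non-integer $s>0$,
\[ \|v\|_{H^{s+2}(\Pi')}\leq C\big(\|v\|_{C^0(\Pi)}+\|G\|_{H^s(\Pi)}\big), \]
where $C$ depends only on $s$, $\Pi$, $\Pi'$, $b_0$ and $\|b\|_{H^s(\Pi)}$. Note that $\Pi'$ contains
the final time $T$.

\begin{lemm}\label{lemm:schauder}
Fix a smooth function $a>0$. Let $\rho$ be a smooth solution of (\ref{equ:scalar}) on
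$[0,1/n]\times I_1$ with $\rho\geq1/n$, $\rho_{xx}\leq-1/n$ and $\|\rho\|_{C^4}\leq n$. Let $I_2$ be
the middle third of $I_1$. Then, for every $j$, $\|\rho(0,\cdot)\|_{C^j(I_2)}$ is bounded by a
constant depending only on $j$, $n$, $I_1$ and $a$.
\end{lemm}

{\it Proof.--} We replace $t$ by $1/n-t$, so that the initial time becomes the final time. Then
$v=\rho_x$ satisfies $v_t=b\,v_{xx}+G$. Here $b=-2a^2\rho_{xx}/\rho$ is bounded below by a positive
constant, and $b$ and $G$ are smooth functions of $(x,\rho,\rho_x,\rho_{xx})$.

By assumption, $\rho$, $\rho_x$ and $\rho_{xx}$ are bounded in $H^{1/2}$. Suppose that they are bounded
in $H^s$ on a rectangle containing the final time. The Schauder estimate bounds $\rho_x$ in
$H^{s+2}$ on any smaller rectangle of this kind, and (\ref{equ:scalar}) bounds $\rho_t$ in $H^s$. So
$\rho$, $\rho_x$ and $\rho_{xx}$ are bounded in $H^{s+1}$ on the smaller rectangle. The lemma follows
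by induction.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{Ag-14} A.~A. Agrachev, Some open problems. In {\it Geometric Control Theory and
Sub-Riemannian Geometry}, Springer INdAM Series 5 (2014), 1--13; arXiv:1304.2590.

\bibitem{C-H-85} S.~S. Chern and R.~S. Hamilton, On Riemannian metrics adapted to
three-dimensional contact manifolds. In {\it Arbeitstagung Bonn 1984}, Lecture Notes in
Mathematics 1111, Springer (1985), 279--308.

\bibitem{Ge-08} H. Geiges, {\it An Introduction to Contact Topology}. Cambridge University Press
(2008).

\bibitem{Ki-97} S. Kichenassamy, The Perona--Malik paradox. {\it SIAM J. Appl. Math.} 57 (1997),
1328--1342.

\bibitem{L-S-U-68} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva, {\it Linear and
Quasilinear Equations of Parabolic Type}. American Mathematical Society (1968).

\bibitem{La-57} P.~D. Lax, Asymptotic solutions of oscillatory initial value problems.
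{\it Duke Math. J.} 24 (1957), 627--646.

\bibitem{Me-05} G. M\'etivier, Remarks on the well-posedness of the nonlinear Cauchy problem.
{\it Contemp. Math.} 368 (2005), 337--356.

\bibitem{Mi-61} S. Mizohata, Some remarks on the Cauchy problem. {\it J. Math. Kyoto Univ.} 1
(1961), 109--127.

\end{thebibliography}

\end{document}
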